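\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{Squares of differential characters \\ and the K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Gomi computes the square of a differential character of degree $2k$ by applying the Steenrod operation $\Sq^{2k}$ to its characteristic class. We give a short proof directly from the definition of the product. It consists in showing, by the K\"unneth formula over $\R$, that one explicit cocycle on the product of the manifold with itself has no periods.
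\end{abstract}


\section{Introduction}
\label{sec:introduction}

The \textit{differential characters} of Cheeger and Simons \cite{Chee-S} combine integral cohomology classes with differential forms. On a smooth manifold $X$, a differential character of degree $\ell$ is a homomorphism $\chi : Z_\ell(X) \to \R/\Z$ on the smooth integral $\ell$-cycles whose values on boundaries are given by an $(\ell+1)$-form $\omega$, in the sense that $\chi(\partial \tau) = \int_\tau \omega \bmod \Z$. It has a characteristic class $\delta_2(\chi) \in H^{\ell+1}(X; \Z)$. Two characters of degrees $\ell_1$ and $\ell_2$ have a \textit{cup product}, which is a character of degree $\ell_1 + \ell_2 + 1$.

Gomi \cite{G} determined the square of a character of even degree, confirming a suggestion of Furuta. Write
\begin{align*}
\iota &: \ H^{2k+1}(X; \Z) \otimes \Z_2 \longrightarrow H^{2k+1}(X; \Z_2), \\
\pi &: \ H^{4k+1}(X; \Z_2) \longrightarrow \Hom(H_{4k+1}(X; \Z), \Z_2)
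\end{align*}
for reduction of coefficients and for evaluation on cycles, and identify $\Z_2$ with $\frac{1}{2}\Z/\Z \subset \R/\Z$.

\begin{ithm}[Gomi] \label{ithm:main}
For any smooth manifold $X$ and any $k \ge 0$, the assignment $\delta_2(\chi) \otimes 1 \mapsto \chi \cup \chi$, where $\chi$ has degree $2k$, is a well-defined homomorphism
$$
q^{2k} : \ H^{2k+1}(X; \Z) \otimes \Z_2 \longrightarrow \Hom(H_{4k+1}(X; \Z), \Z_2),
$$
and $q^{2k} = \pi \circ \Sq^{2k} \circ \iota$.
\end{ithm}

The purpose of this paper is to give a simpler proof of this theorem.

\medskip

Gomi's proof uses equivariant acyclic models to construct higher homotopies between the wedge product and Steenrod's cup-$i$ products. These serve to lift the cup-$i$ products, with their coboundary formulae, to differential cochains. Bunke \cite[3.106]{Bu} found a shorter proof by means of a universal example. He passes to a manifold approximating $K(\Z, 2k+1)$ and compares the Bocksteins of the two sides there. This relies on the rational cohomology of $K(\Z, 2k+1)$, on the expression of the integral square of an odd class as the Bockstein of a Steenrod square, and on the ring properties of differential cohomology. The case $k = 0$ is treated separately. Grady and Sati \cite{G-S} give a version of the theorem for smooth stacks.

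Our proof takes place on $X \times X$. We write down a real cocycle of degree $4k+1$ whose restriction to the diagonal is twice the difference of the two sides of the theorem. In a product of two cycles of total dimension $4k+1$, one factor has dimension at most $2k$, and this forces the period to vanish. The K\"unneth formula then finishes the proof.

The argument is the same for all $k$. It needs no Eilenberg--MacLane spaces, approximating manifolds or Bocksteins, and no homotopies other than Steenrod's $\cup_1$ and the one in the definition of the product. It does not use the graded commutativity of the product of characters, and the existence of $q^{2k}$ is obtained together with its value.

Two of the ideas come from earlier work. The identity in Proposition \ref{prop:key}, and its division by $2$, appear in the last step of Gomi's proof; what we contribute is a direct proof of that identity. Dimension counts on a product space were used to prove the uniqueness of the ring structure on differential characters, by Simons and Sullivan \cite[Fact 1.2]{S-S} with Eilenberg--MacLane spaces, and by B\"ar and Becker \cite{B-B} with the K\"unneth formula. We borrow this idea, but do not use their results.

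\bigskip

Section \ref{sec:cochains} fixes notation and states the standard facts about cochains that we need. Section \ref{sec:diff_char} recalls the product of characters and proves Theorem \ref{ithm:main}. The whole proof is in Subsection \ref{subsec:main}.


\section{Products of ordinary cochains}
\label{sec:cochains}


\subsection{The singular complex}

Let $S$ be the simplicial set of smooth singular simplices of $X$. Chains and cochains of $X$ are those of $S$, and a differential form is regarded as a real cochain by integration. The smooth singular simplices of $X \times X$ form the simplicial set $S \times S$. We use two textbook facts about simplicial sets (\cite{M}, Chapters V and VIII).

\begin{itemize}
\item[(a)]
\textit{Normalization.} Every integral cocycle is cohomologous to one that vanishes on all degenerate simplices.

\item[(b)]
\textit{The K\"unneth formula.} For simplicial sets $K$ and $L$, the cross product is a natural isomorphism $H_*(K; \R) \otimes_\R H_*(L; \R) \to H_*(K \times L; \R)$.
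\end{itemize}


\subsection{The cup-1 product and the Steenrod square}

We write $\cup$ for the usual Alexander--Whitney product of cochains, and $\cup_1$ for Steenrod's cup-1 product \cite{St}. Both are bilinear, defined over $\Z$, and natural for maps of simplicial sets. For cocycles $u$ and $v$ of degrees $p$ and $q$, Steenrod's coboundary formula \cite[Theorem 5.1]{St} reads
\begin{equation} \label{eq:cup_one}
\delta(u \cup_1 v) = (-1)^{p+q-1} \bigl( u \cup v - (-1)^{pq} \, v \cup u \bigr).
\end{equation}
In particular, $\cup$ is graded commutative on cohomology. If $u$ is a mod $2$ cocycle of degree $2k+1$, then $\Sq^{2k}[u] = [u \cup_1 u]$ by definition.


\subsection{The wedge product}

The product of characters is defined using a natural chain homotopy $B$ between the wedge product and the cup product of forms \cite{Chee-S,H-S}. For closed forms $\alpha$ and $\beta$, it gives a real cochain $B(\alpha, \beta)$ with
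\begin{equation} \label{eq:B}
\delta B(\alpha, \beta) = \alpha \wedge \beta - \alpha \cup \beta.
\end{equation}
Naturality means that the value of $B(\alpha, \beta)$ on a simplex $\sigma$ is a universal bilinear function of the forms $\sigma^*\alpha$ and $\sigma^*\beta$. Any such $B$ will do. We assume no symmetry of $B$ and no relation between $B$ and $\cup_1$.


\section{Differential characters}
\label{sec:diff_char}


\subsection{Cochain presentation}

Following \cite{Chee-S,H-S}, we represent a character $\chi$ of degree $2k$ by a triple $x = (c, h, \omega)$. Here $c$ is an integral $(2k+1)$-cocycle, $h$ is a real $2k$-cochain and $\omega$ is a closed $(2k+1)$-form, subject to
$$
\delta h = \omega - c.
$$
The character is $\chi(z) = \langle h, z \rangle \bmod \Z$, and its characteristic class is $\delta_2(\chi) = [c]$. Every character has such a triple, obtained by lifting it to a real cochain $h$. By de Rham's theorem, every integral $(2k+1)$-cocycle occurs in some triple.

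For an integral $2k$-cochain $e$, the triple $(c + \delta e, h - e, \omega)$ represents the same character. By (a), we may therefore take $c$ to vanish on degenerate simplices. We then call $x$ \textit{normalized}.


\subsection{The cup product}

The following is the standard definition (\cite{H-S}, \cite[Definition 3.4]{G}), written out in the degrees that concern us.

\begin{dfn} \label{dfn:cup_product}
Let $x_i = (c_i, h_i, \omega_i)$, $i = 1, 2$, represent characters $\chi_i$ of degree $2k$, and put
$$
P(x_1, x_2) = h_1 \cup \omega_2 - c_1 \cup h_2 + B(\omega_1, \omega_2).
$$
The cup product is given by $(\chi_1 \cup \chi_2)(z) = \langle P(x_1, x_2), z \rangle \bmod \Z$ for $z \in Z_{4k+1}(X)$.
\end{dfn}

This is a character because, by the Leibniz rule and (\ref{eq:B}),
\begin{equation} \label{eq:P}
\begin{split}
\delta P(x_1, x_2)
&= (\omega_1 - c_1) \cup \omega_2 + c_1 \cup (\omega_2 - c_2)
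 + \omega_1 \wedge \omega_2 - \omega_1 \cup \omega_2 \\
&= \omega_1 \wedge \omega_2 - c_1 \cup c_2.
\end{split}
\end{equation}


\subsection{The main theorem}
\label{subsec:main}

\begin{prop} \label{prop:key}
For a normalized triple $x = (c, h, \omega)$ and a cycle $z \in Z_{4k+1}(X)$, we have the equality of real numbers
$$
2 \langle P(x, x), z \rangle = \langle c \cup_1 c, z \rangle.
$$
\end{prop}

\begin{proof}
Let $x_i = (c_i, h_i, \omega_i)$ be the pull-back of $x$ under the $i$th projection $X \times X \to X$, and consider the real $(4k+1)$-cochain
$$
N = P(x_1, x_2) + P(x_2, x_1) - c_1 \cup_1 c_2.
$$
By (\ref{eq:P}) and (\ref{eq:cup_one}), we have $\delta N = \omega_1 \wedge \omega_2 + \omega_2 \wedge \omega_1 = 0$. The restriction of $N$ to the diagonal is $2P(x, x) - c \cup_1 c$. So it suffices to show that the cocycle $N$ vanishes on $H_{4k+1}(S \times S; \R)$.

Let $A \subset S$ be the $2k$-skeleton, which consists of the simplices of dimension at most $2k$ and their degeneracies. The cochain $c$ vanishes on $A$, because $x$ is normalized. Also $\sigma^*\omega = 0$ for every $\sigma \in A$, because $\sigma$ factors through a simplex of dimension at most $2k$. Hence on $A \times S$ every term containing $c_1$ or $\omega_1$ is zero, and we are left with
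$$
\delta h_1 = 0, \qquad N = h_1 \cup \omega_2 - c_2 \cup h_1.
$$
Since $[\omega_2] = [c_2]$, and the class $[h_1]$ of even degree commutes with $[c_2]$, the cocycle $N$ is exact on $A \times S$. In the same way, $N = h_2 \cup \omega_1 - c_1 \cup h_2$ is exact on $S \times A$.

By (b), $H_{4k+1}(S \times S; \R)$ is spanned by cross products $a \times b$ of cycles whose dimensions add up to $4k+1$. One of $a$ and $b$ has dimension at most $2k$, and so is a cycle of $A$. Thus $a \times b$ comes from $A \times S$ or from $S \times A$, and $\langle N, a \times b \rangle = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:main}]
Represent $\chi$ by a normalized triple $(c, h, \omega)$. Dividing the equality of Proposition \ref{prop:key} by $2$, we obtain
$$
(\chi \cup \chi)(z) = \tfrac{1}{2} \langle c \cup_1 c, z \rangle \bmod \Z
$$
for all $z \in Z_{4k+1}(X)$. By the definition of $\Sq^{2k}$, this says that
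$$
\chi \cup \chi = (\pi \circ \Sq^{2k} \circ \iota)(\delta_2(\chi) \otimes 1).
$$
Every element of $H^{2k+1}(X; \Z) \otimes \Z_2$ has the form $\delta_2(\chi) \otimes 1$. Therefore $q^{2k}$ is well defined and equals the homomorphism $\pi \circ \Sq^{2k} \circ \iota$.
\end{proof}

As an example, let $k = 0$, so that $\langle c \cup_1 c, \sigma \rangle = \langle c, \sigma \rangle^2$ on each $1$-simplex $\sigma$. A character of degree $0$ on $S^1$ is a smooth map $f : S^1 \to \R/\Z$. If its winding number is $m$, then $(f \cup f)(S^1) = m^2/2 \bmod \Z$.

\medskip

The applications in \cite{G} follow as they do there. On a closed manifold $X$ of dimension $4k+1$, the Wu class $v_{2k}(X)$ satisfies $\Sq^{2k}(u) = v_{2k}(X) \cup u$ for all $u \in H^{2k+1}(X; \Z_2)$ (see \cite{Mil-S}).

\begin{cor}[\cite{G}]
If $X$ is closed, oriented and of dimension $4k+1$, then every character $\chi$ of degree $2k$ satisfies
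$$
(\chi \cup \chi)(X) = \langle v_{2k}(X) \cup \iota(\delta_2(\chi) \otimes 1), [X] \rangle \in \Z_2.
$$
\end{cor}

On a closed spin $5$-manifold the class $v_2 = w_2$ is zero. The Chern--Simons action $(\chi_1, \chi_2) \mapsto -(\chi_1 \cup \chi_2)(X)$ on pairs of characters of degree $2$ is then an alternating bilinear form, and hence is invariant under $SL(2, \Z)$.


\end{document}
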